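\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fb}{\overline{\mathbb{F}}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Remark}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{On class groups prescribed at several primes}
\author{Claude}
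\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be any finite set of prime numbers. We prove that every finite abelian $\Sigma$-group is the $\Sigma$-part of the class group of a number field, up to a direct factor whose rank depends only on $\Sigma$. Modulo any given integer, this factor can be kept fixed. In particular, the $p$-ranks of a class group, $p\in\Sigma$, can be assigned arbitrary values simultaneously, provided these exceed a constant.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime number. Yahagi \cite{Ya}, following Gerth \cite{Ge}, proved that every finite abelian $p$-group is the $p$-class group of a number field. Ozaki \cite{O} went on to realize every finite $p$-group as the Galois group of a $p$-Hilbert class field tower. His theorem was made effective by Hajir, Maire and Ramakrishna \cite{HMR} and by Kim \cite{Kim}, and Maire and Sankara \cite{MS} extended it to $S$-split towers.

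Each of these results concerns a single prime. They are approximations to the inverse problem for the whole class group, or for the whole class field tower, and the next question in that direction is the following.

\smallskip
{\it Can the class group of a number field be prescribed at several primes at once?}
\smallskip

Lower bounds are easy to combine: every finite abelian group is a subgroup of a class group, even of a real cyclotomic field \cite{MSW}. It is also an $S$-class group, if $S$ may be as large as one likes \cite{Pe}. The difficulty lies in the upper bounds. The fields of Yahagi and Ozaki are $p$-extensions found by Chebotarev's theorem, and this gives no information on their $\ell$-class groups for $\ell\neq p$. Thus each step taken to adjust the $p$-part may spoil the $\ell$-part by an unknown amount.

In this paper we show that the amount can be bounded once and for all.

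\medskip

Let $\Sigma$ be a finite non-empty set of prime numbers. A \emph{$\Sigma$-number} is a positive integer whose prime factors lie in $\Sigma$, and a \emph{$\Sigma$-group} is a finite group whose order is a $\Sigma$-number. We write $\Cl_p(F)$ and $\Cl_\Sigma(F)$ for the $p$-part and the $\Sigma$-part of the class group $\Cl(F)$, and $d_p$ for the $p$-rank.

\begin{Theorem}\label{thmA}
There exist an imaginary quadratic field $k$ and a finitely generated $\prod_{p\in\Sigma}\Z_p$-module $Y$, depending only on $\Sigma$, with the following property.

Let $A$ be an abelian $\Sigma$-group and let $m$ be a $\Sigma$-number.

Then there are infinitely many cyclic extensions $F/k$ such that
\begin{itemize}
\item[$(i)$] $\Cl_\Sigma(F)\simeq A\times C$ for some group $C$;
\item[$(ii)$] $d_pC=d_pY$ for every $p\in\Sigma$;
\item[$(iii)$] $C/mC\simeq Y/mY$.
\end{itemize}
For groups $A$ of squarefree exponent, the same statement holds with $k=\Q$, with $F$ real, and with another module $Y$.
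\end{Theorem}

Let $c=c(\Sigma)$ be the largest $p$-rank of these two modules $Y$. Groups that are large enough to absorb $Y/mY$ are realized exactly.

\begin{Corollary}\label{coroB}
$(i)$ Given integers $r_p\geq c$ for $p\in\Sigma$, there are infinitely many real cyclic fields $F$ with $d_p\Cl(F)=r_p$ for all $p\in\Sigma$.

$(ii)$ Let $m$ be a $\Sigma$-number. Let $B$ be a finite $\Z/m$-module in which $\Z/p^e$ has multiplicity at least $c$, for each prime power $p^e>1$ dividing $m$. Then $\Cl(F)/m\Cl(F)\simeq B$ for infinitely many number fields $F$.
\end{Corollary}

The extra factor can also be removed by splitting conditions. For a finite set $S$ of primes of $F$, let $\Cl^S_\Sigma(F)$ be the $\Sigma$-part of the $S$-class group, and let $L_p^S(F)$ be the $S$-split $p$-Hilbert class field tower.

\begin{Corollary}\label{coroC}
Let $A=\prod_p A_p$ be an abelian $\Sigma$-group with $d$ generators. There exist a number field $F$ and sets $S$, $S'$ of primes of $F$ such that
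\begin{itemize}
\item[$(i)$] $\#S\leq c$ and $\Cl^S_\Sigma(F)\simeq A$;
\item[$(ii)$] $\#S'\leq c+d(d+1)/2$ and $\Gal(L_p^{S'}(F)/F)\simeq A_p$ for every $p\in\Sigma$.
\end{itemize}
\end{Corollary}

\begin{Remark}
These results do not settle the question completely. We cannot take $C$ trivial in general, we do not compute $c$, and we do not reach non-abelian groups. See \S\ref{remarks}.
\end{Remark}

The idea of the proof is as follows. Genus theory asks for a character $\chi$ of $p$-power order that is ramified at certain tame primes. We know nothing about the $\ell$-class group of the field of $\chi$, so we make sure that $F$ does not contain this field. We use instead the field of $\chi\psi$, where $\psi$ is a character of very large order of a fixed $\Z_p$-extension. A power of $\chi\psi$ either belongs to the fixed $\Z_p$-extension or has very large order. In the first case it does not depend on $A$. In the second case it contributes nothing at $\ell$, by a theorem of the type proved by Washington \cite{Wa} and Friedman \cite{Fr}.

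The tame primes must be inert in the $\Z_p$-extension. In the cyclotomic $\Z_p$-extension this forces $A_p$ to have exponent $p$, which is why general groups require the split prime $\Z_p$-extensions of an imaginary quadratic field. For one such extension, analogues of Washington's theorem were obtained by Lamplugh \cite{La} when $k$ has class number one; see also Kundu and Lei \cite{KL}. We need several extensions at once, any class number, and the primes $2$ and $3$. We therefore give a proof, which follows the method of Sinnott \cite{Si}.

\medskip

The tools are collected in \S\ref{tools}. Theorem \ref{thmA} and its corollaries are proved in \S\ref{main}. In \S\ref{remarks} we comment on the module $Y$, on the primes outside $\Sigma$, and on non-abelian groups.

\bigskip

{\bf Preliminaries}

\smallskip

$\bullet$ The field $k$ is either $\Q$ or $\Q(\sqrt{-r})$, where $r$ is a fixed prime with $r\equiv-1$ modulo $8\prod_{p\in\Sigma}p$. In the second case every $p\in\Sigma$ splits in $k$, the class number $h_k$ is odd, and $\OO_k^\times=\{\pm1\}$.

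\smallskip

$\bullet$ For each $p\in\Sigma$ we fix a prime $\gp$ of $k$ above $p$. It is written $\gl$ when the prime number is called $\ell$.
\begin{itemize}
\item[$-$] $k_{p,\infty}$ is the unique $\Z_p$-extension of $k$ unramified outside $\gp$, and $k_{p,n}$ is its layer of degree $p^n$.
\item[$-$] The inertia group of $\gp$ in $\Gal(k_{p,\infty}/k)$ is open. So is the decomposition group of any other finite prime, because a generator of a power of that prime has infinite order in $\Z_p^\times$.
\item[$-$] For $\ell\in\Sigma$, $\Omega_\ell$ is the compositum of $k$ and the $k_{p,\infty}$ with $p\in\Sigma$, $p\neq\ell$.
\end{itemize}

\smallskip

$\bullet$ Unramified extensions are also unramified at infinity. Class groups are identified with Galois groups by the Artin map, and are written additively.

\section{Tools for the proof}\label{tools}

\subsection{New parts of class groups}

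Let $\ell\in\Sigma$, and let $K/k$ be cyclic of degree prime to $\ell$. Denote by $e_K\in\Z_{(\ell)}[\Gal(K/k)]$ the sum of the idempotents of the faithful characters. It kills every module on which a non-trivial subgroup of $\Gal(K/k)$ acts trivially.

If $K'/k$ is abelian of degree prime to $\ell$ and $M/k$ is a cyclic $\ell$-extension, then
\begin{equation}\label{decomp}
\Cl_\ell(MK')\simeq\bigoplus_{K}e_K\Cl_\ell(MK),
\end{equation}
where $K/k$ runs through the cyclic subextensions of $K'/k$.

\begin{lem}\label{nakayama}
Let $K$ and $M$ be as above. Suppose that $e_K\Cl_\ell(K)=0$, and that no prime ramified in $M/k$ splits completely in $K/k$. Then $e_K\Cl_\ell(MK)=0$.
\end{lem}

\begin{proof}
Let $H$ be the largest subfield of the $\ell$-Hilbert class field of $MK$ that is abelian over $K$. As $MK/K$ is cyclic, $\Gal(H/MK)$ is the group of $\Gal(MK/K)$-coinvariants of $\Cl_\ell(MK)$.

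Let $v$ be ramified in $M/k$. The inertia group in $\Gal(H/K)$ of any prime above $v$ injects into $\Gal(MK/K)$. Hence the decomposition group of $v$ in $\Gal(K/k)$, which is non-trivial, acts trivially on it. So $e_K$ kills the subgroup of $\Gal(H/K)$ generated by all inertia groups. It also kills the quotient by this subgroup, which is a quotient of $\Cl_\ell(K)$. Thus $e_K\Gal(H/MK)=0$, and Nakayama's lemma applies.
\end{proof}

\subsection{A finiteness theorem}

\begin{defn}
A cyclic extension $K/k$ of degree prime to $\ell$ is $\ell$-exceptional if $e_K\Cl_\ell(K)\neq0$, or if $\gl$ splits completely in $K/k$.
\end{defn}

\begin{thm}\label{finiteness}
Let $\ell\in\Sigma$. Let $R/k$ be a finite abelian extension of degree prime to $\ell$, unramified above $\ell$. Then $R\Omega_\ell$ contains only finitely many $\ell$-exceptional fields.
\end{thm}

The decomposition group of $\gl$ in $\Gal(R\Omega_\ell/k)$ is open, so only the condition $e_K\Cl_\ell(K)\neq0$ matters. If $k=\Q$, Friedman's theorem \cite{Fr} states that $\#\Cl_\ell$ is bounded on the number fields contained in $R\Omega_\ell$, and we conclude by (\ref{decomp}).

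In the rest of this subsection, $k$ is imaginary quadratic.

\subsubsection{Elliptic units}

Fix an integer $g>1$ prime to $6$, to $\Sigma$ and to the conductor of $R/k$. Let $\gf$ be an ideal of $\OO_k$, prime to $g\ell$ and not dividing $2$, and let $G_\gf$ be the Galois group over $k$ of the ray class field $k(\gf)$.

An \emph{$\gf$-pair} is an isomorphism class $y=(E,\alpha)$, where $E$ is an elliptic curve over $\overline{\Q}$ with complex multiplication by $\OO_k$, and $\alpha$ is a point with annihilator $\gf$. We use the following classical facts; see \cite[Proposition 1.3 and \S15]{Ka} and \cite[Chapter II]{dS}.
\begin{itemize}
\item[$-$] The group $G_\gf$ acts simply transitively on the $\gf$-pairs. The Artin symbol of an integral ideal $\ga$ sends $(E,\alpha)$ to $(E/E[\ga],\alpha)$.
\item[$-$] An elliptic curve $E$ over any base carries a canonical unit $\Theta_E$ on $E\setminus E[g]$, with divisor $g^2(0)-E[g]$, compatible with base change.
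\item[$-$] The number $z(y):=\Theta_E(\alpha)$ lies in $k(\gf)$ and is a unit outside $\gf$. For $\sigma\in G_\gf$, one has $\sigma z(y)=z(\sigma y)$, and $z(\sigma y)/z(y)$ is a unit.
\item[$-$] (Kronecker's limit formula.) For $y_0=(\C/\gf,1)$ and every complex character $\theta$ of conductor $\gf$,
\begin{equation}\label{kronecker}
\sum_{\sigma\in G_\gf}\theta(\sigma)\log|z(\sigma y_0)|^2=-\bigl(g^2-\theta(g\OO_k)^{-1}\bigr)L'(0,\theta).
\end{equation}
\end{itemize}

Fix an embedding $\overline{\Q}\subset\overline{\Q}_\ell$ that induces $\gl$. Let $W$ be the ring of Witt vectors of $\Fb$, with Frobenius automorphism $\Fr$. The Fermat quotient
$$\delta(u):=\frac1\ell\left(\frac{u^\ell}{\Fr(u)}-1\right)\bmod\ell$$
is a homomorphism from $W^\times$ to the additive group of $\Fb$, and $\delta(\Fr\, u)=\delta(u)^\ell$. Congruences of this kind were used for cyclotomic units by Horie \cite{Ho2}. For a character $\theta:G_\gf\to\Fb^\times$, set
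$$s(\theta):=\sum_{\sigma\in G_\gf}\theta(\sigma)^{-1}\delta(z(\sigma y_0)).$$

\begin{lem}\label{criterion}
Let $K/k$ be cyclic, of degree prime to $\ell$ and of conductor $\gf$. If $s(\theta)\neq0$ for every faithful character $\theta:\Gal(K/k)\to\Fb^\times$, then $e_K\Cl_\ell(K)=0$.
\end{lem}

\begin{proof}
Write $\sim$ for equality up to a factor in $\Z_{(\ell)}^\times$. Let $k\subsetneq K'\subset K$. As $\ell$ is unramified in $K'/\Q$, the fields $K'$ and $k$ have the same roots of unity of $\ell$-power order. Therefore $U_{K'}:=e_{K'}(\OO_{K'}^\times\otimes\Z_{(\ell)})$ is free of rank one over the principal ideal domain $\Lambda_{K'}:=e_{K'}\Z_{(\ell)}[\Gal(K'/k)]$. Let $u_{K'}$ be a generator. For $u\in U_{K'}$, set
$$\rho(u):=\prod_\theta\ \sum_{\sigma\in\Gal(K'/k)}\theta(\sigma)\log|\sigma u|^2,$$
the product being over the faithful complex characters of $\Gal(K'/k)$.

Modulo torsion, $\OO_{K'}^\times\otimes\Z_{(\ell)}$ is the direct sum of the $U_{K''}$ with $k\subsetneq K''\subset K'$. By Dedekind's group determinant, the regulator of $K'$ is thus $\sim\prod_{K''}\rho(u_{K''})$. Apply the analytic class number formula to $k$ and to each $K'$, and use (\ref{decomp}). By induction on $[K':k]$ we find
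$$\prod_{\theta\text{ faithful on }\Gal(K/k)}L'(0,\theta)\ \sim\ \#e_K\Cl_\ell(K)\cdot\rho(u_K).$$

Let $\eta$ be the norm of $z(y_0)$ to $K$. Since $e_K$ lies in the augmentation ideal, $e_K\eta\in U_K$. Write $e_K\eta=\beta u_K$ with $\beta\in\Lambda_K$. Then $\rho(e_K\eta)=N(\beta)\rho(u_K)$, where $N$ is the norm to $\Q$. By (\ref{kronecker}), $\#e_K\Cl_\ell(K)$ divides $N(\beta)$ in $\Z_{(\ell)}$.

It remains to see that $\beta$ is a unit. Each maximal ideal of $\Lambda_K$ is the kernel of a faithful character $\theta$ with values in $\Fb^\times$. The homomorphism $u\mapsto\sum_\sigma\theta(\sigma)^{-1}\delta(\sigma u)$ turns the Galois action into multiplication by $\theta$. It sends both $\eta$ and $e_K\eta$ to $s(\theta)\neq0$. Hence $\theta(\beta)\neq0$.
\end{proof}

\subsubsection{A rational function}

Since $\ell$ splits in $k$, every $E$ as above has a model over $W$ with good ordinary reduction $\bar E$, of which it is the canonical lift. In particular, the Frobenius isogeny of $\bar E$ lifts to an isogeny $\pi:E\to E^{\Fr}$, and the dual of $\pi$ is \'etale.

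\begin{lem}\label{function}
There is a non-constant rational function $f_E$ on $\bar E$, with all its poles in $\bar E[g]$, such that $\delta(z(E,\alpha))=f_E(\bar\alpha)$ for every $\gf$ and every $\gf$-pair $(E,\alpha)$.
\end{lem}

\begin{proof}
The function $\Theta_E^\ell/(\Theta_{E^{\Fr}}\circ\pi)$ is regular on an open subscheme with special fibre $\bar E\setminus\bar E[g]$, and it is $1$ modulo $\ell$. Write it as $1+\ell\tilde f$, and let $f_E$ be the reduction of $\tilde f$. The points $\pi(\alpha)$ and $\Fr(\alpha)$ have order prime to $\ell$ and the same reduction, so they are equal. This gives the formula.

Let $x$ be a local parameter along a non-zero point of $E[g]$. There $\Theta_E$ is $x^{-1}$ times a unit. Moreover $\pi^*x^{\Fr}=x^\ell+\ell h(x)$ with $h\in xW[[x]]$, and $h'(0)$ is a unit because the dual of $\pi$ is \'etale. So $f_E-\bar h(x)/x^\ell$ is regular at this point, and $f_E$ has a pole of order $\ell-1$.
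\end{proof}

\subsubsection{Short sums}

\begin{lem}\label{short}
There is a constant $\kappa$ with the following property. Let $\theta:\Gal(R\Omega_\ell/k)\to\Fb^\times$ be a character of finite order and of conductor $\gf\nmid2$, with $s(\theta)=0$. Then $G_\gf$ has a subgroup $B$ of order at most $\kappa$ such that
$$\sum_{b\in B}\theta(b)^{-1}\delta(z(by))=0\quad\text{for every $\gf$-pair }y.$$
\end{lem}

\begin{proof}
The order $d$ of $\theta$ has its prime factors in a fixed finite set $P$, with $\ell\notin P$. The closure of $\ell^\Z$ in $\prod_{p\in P}\Z_p^\times$ is open. So there is a fixed integer $D$ such that every $j\equiv1\pmod D$ is congruent to a power of $\ell$ modulo $d$.

We have $s(\theta)^\ell=\theta(\Fr)^\ell s(\theta^\ell)$. It follows that $s(\theta^{1+Di})=0$ for all $i$. Fourier inversion over the group generated by $\theta^D$, whose order is prime to $\ell$, gives the identity with $B=\ker\theta^D\subset G_\gf$.

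Write $\gf=\gf_0\prod_{p\neq\ell}\gp^{n_p}$, with $\gf_0$ prime to the $\gp$. The ideal $\gf_0$ divides the conductor of $R/k$. We have $\#G_\gf\leq h_kN\gf_0\prod p^{n_p}$. A character of $\Z_p^\times$ of conductor $p^n$, $n\geq2$, has order divisible by $p^{n-2}$, so $d\geq\prod p^{n_p-2}$. Hence $\#B\leq D\,\#G_\gf/d$ is bounded.
\end{proof}

\subsubsection{Proof of Theorem \ref{finiteness}}

By Lemma \ref{criterion}, it is enough to exclude an infinite sequence of distinct characters $\theta_\nu$, of conductors $\gf_\nu$, with $s(\theta_\nu)=0$. We pass to subsequences freely. We may assume that the exponent $n_\nu$ of some fixed $\gp$ in $\gf_\nu$ tends to infinity. We may also assume that the groups given by Lemma \ref{short} all have the same order $w$. List their elements as $b_{1,\nu}=1,b_{2,\nu},\dots,b_{w,\nu}$.

\smallskip

$\bullet$ Fix fractional ideals representing $\Cl(k)$, among them $\OO_k$, and set $E=\C/\OO_k$. Choose an $\gf_\nu$-pair $(E,\alpha_\nu)$. Represent $b_{j,\nu}$ by an integral ideal $\ga_{j,\nu}$ prime to $\gf_\nu$. Write
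$$(t_{j,\nu})=\ga_{j,\nu}I_j,$$
where $t_{j,\nu}\in k^\times$ and $I_j$ is one of the representatives, which we may take independent of $\nu$. For $j=1$ we take $\ga_{1,\nu}=\OO_k$ and $t_{1,\nu}=1$.

Multiplication by $t_{j,\nu}$ is an isogeny from $E$ to $E_j:=\C/I_j$ with kernel $E[\ga_{j,\nu}]$. The valuation of $t_{j,\nu}$ at $\gp$ does not depend on $\nu$, so we may assume that $t_{j,\nu}$ converges to some $t_j\in k_\gp^\times$. This limit defines an isomorphism $E[\gp^\infty]\to E_j[\gp^\infty]$. After changes of sign, we may assume that no $t_j$ equals $-1$.

We claim that
\begin{equation}\label{rational}
t_j\in k\ \Longrightarrow\ E_j=E\ \text{ and }\ t_j=1.
\end{equation}
Indeed, $\ga_{j,\nu}^w=(\beta_\nu)$ with $\beta_\nu\equiv1\pmod{\gf_\nu}$. So $t_{j,\nu}^w/\beta_\nu$ is one of the two generators of $I_j^w$, and hence so is its $\gp$-adic limit $t_j^w$. If $t_j\in k$, then $I_j=(t_j)$ is principal. Thus $I_j=\OO_k$ and $t_j=\pm1$, which proves (\ref{rational}).

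\smallskip

$\bullet$ Let $Z\subset\prod_j\bar E_j$ be the Zariski closure of the group of points $(\overline{t_jQ})_j$, $Q\in E[\gp^\infty]$. This group is divisible, so $Z$ is an abelian subvariety. The projections $x_j:Z\to\bar E_j$ are surjective. Set $\alpha_{j,\nu}=t_{j,\nu}\alpha_\nu$, and consider the rational function on $Z$
$$\Phi_\nu:=\sum_{j=1}^w\theta_\nu(b_{j,\nu})^{-1}f_{E_j}(\bar\alpha_{j,\nu}+x_j).$$

Let $Z_i\subset Z$ be the image of $E[\gp^i]$. Fix $i$, and take $\nu$ so large that $n_\nu>i$ and $t_{j,\nu}=t_j$ on $E[\gp^i]$ for all $j$. For $Q\in E[\gp^i]$, the point $\alpha_\nu+Q$ has annihilator $\gf_\nu$, and
$$b_{j,\nu}(E,\alpha_\nu+Q)=(E_j,\alpha_{j,\nu}+t_jQ).$$
By Lemmas \ref{function} and \ref{short}, each term of $\Phi_\nu$ is regular on $Z_i$, and $\Phi_\nu$ vanishes there.

The functions $\sum_j\lambda_jf_{E_j}(a_j+x_j)$ form a family parametrized by the variety $T=\mathbb{A}^w\times\prod_j\bar E_j$. Clearing denominators turns this family into a section of a line bundle on $T\times Z$. The parameters for which the section vanishes on $Z_i$ form a closed subset $T_i$ of $T$, and the decreasing sequence $(T_i)$ is stationary. As $\bigcup Z_i$ is dense in $Z$, we conclude that $\Phi_\nu=0$ for all large $\nu$.

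\smallskip

$\bullet$ Let $N_j$ be the identity component of the kernel of $x_j$, and let $J=\{j\mid N_j=N_1\}$. If $j\in J$, both $x_1$ and $x_j$ induce isogenies on $Z/N_1$. So $x_j$ is obtained from $x_1$ by an element of $\mathrm{Hom}(\bar E,\bar E_j)\otimes\Q$, and this space is $k$ because the curves are ordinary. Thus $t_j\in k$, and (\ref{rational}) gives $E_j=E$ and $x_j=x_1$.

The pairs $(E,\alpha_{j,\nu})$, $j\in J$, are distinct. So the $\bar\alpha_{j,\nu}$ are distinct points of order prime to $g$, and the functions $f_E(\bar\alpha_{j,\nu}+\cdot)$ have disjoint non-empty sets of poles. Consequently, the part of $\Phi_\nu$ indexed by $J$ has a pole along a coset of $N_1$. The other terms have poles only along cosets of the $N_j\neq N_1$. Hence $\Phi_\nu\neq0$, a contradiction. \qed

\subsection{Governing field and inert primes}

\begin{lem}\label{primes}
Let $p\in\Sigma$ and $a\geq1$, with $a=1$ if $k=\Q$. There are infinitely many primes $\gq$ of $k$ such that
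\begin{itemize}
\item[$(i)$] $N\gq\equiv1\pmod{p^a}$, and there is a cyclic extension $k_{[\gq]}/k$ of degree $p^a$, totally ramified at $\gq$ and unramified elsewhere;
\item[$(ii)$] $\gq$ is inert in $k_{p',\infty}$ for every $p'\in\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be the group of $x\in k^\times$ such that $(x)$ is the $p^a$th power of an ideal. Set $Gov=k(\mu_{p^a},V^{1/p^a})$. Suppose that $\gq\nmid p$ splits completely in $Gov$. Then $N\gq\equiv1\pmod{p^a}$, and the elements of $V$ are $p^a$th powers at $\gq$. So $(\OO_k/\gq)^\times\otimes\Z/p^a$ injects into the ray class group modulo $\gq$, tensored with $\Z/p^a$. Extending a faithful character of the former group gives $(i)$.

The fields $k_{p',1}$ have distinct prime degrees over $k$. By Chebotarev's theorem, it remains to check that none of them lies in $Gov$. If $k=\Q$, then $Gov=\Q(\mu_{2p})$ and this is clear.

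Let $k$ be imaginary. If $p$ is odd, then $\mu_p\not\subset k$, so the maximal abelian subextension of $Gov/k$ is $k(\mu_{p^a})$. If $p=2$, then $Gov=k(\mu_{2^{a+1}})$, since $h_k$ is odd. These cyclotomic extensions are totally ramified at the conjugate of $\gp$, where every $k_{p',1}$ is unramified.
\end{proof}

\subsection{Iwasawa modules}\label{iwasawa}

Let $p\in\Sigma$, and let $L/k$ be a finite abelian extension. Set $L_n=Lk_{p,n}$ and $Y_p(L)=\varprojlim\Cl_p(L_n)$. We need the vanishing of the $\mu$-invariant.

\begin{thm}\label{mu}
The $\Z_p$-module $Y_p(L)$ is finitely generated.
\end{thm}

\begin{proof}
For $k=\Q$, this is the theorem of Ferrero and Washington \cite{FW}. For $k$ imaginary, it is due to Gillard \cite{Gi} when $p\geq5$, and to Oukhaba and Vigui\'e \cite{OV} when $p=2,3$. See also \cite{CM}.
\end{proof}

For large $n$ the maps $Y_p(L)\to\Cl_p(L_n)$ are surjective, and their kernels tend to $0$. Hence, for each fixed $e$ and all large $n$,
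\begin{equation}\label{stable}
\Cl_p(L_n)/p^e\simeq Y_p(L)/p^e.
\end{equation}

We shall also use an elementary remark. Let $X$ be a finite abelian $p$-group with an automorphism $\sigma$ of $p$-power order, and set $\gm=(p,\sigma-1)$. The module $X/p^eX$ has length at most $e\,d_pX$, so
\begin{equation}\label{nilp}
\gm^jX\subset p^eX\quad\text{for }j\geq e\,d_pX.
\end{equation}
With $\omega_j:=\sigma^{p^j}-1$, one has $\omega_j\in\gm^j$, and the polynomial $\omega_j/\omega_i$ lies in $\gm^{j-i}$.

\section{Main result}\label{main}

We treat the two base fields together. If $k=\Q$, the group $A$ is assumed to have squarefree exponent.

We first define $Y$. For each $\ell\in\Sigma$, Theorem \ref{finiteness} with $R=k$ gives a finite extension $L^{(\ell)}/k$ inside $\Omega_\ell$ that contains every $\ell$-exceptional subfield of $\Omega_\ell$. Set
$$Y:=\prod_{\ell\in\Sigma}Y_\ell(L^{(\ell)}).$$
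This module is finitely generated by Theorem \ref{mu}, and it does not depend on $A$ or $m$.

\subsection{The fields}

Write $A=\prod_pA_p$. For each cyclic factor $\Z/p^a$ of each $A_p$, choose a prime as in Lemma \ref{primes}. We take these primes distinct and not above $\Sigma$.

Fix $p\in\Sigma$. Write $A_p=\bigoplus_{i=1}^t\Z/p^{a_i}$, and let $p^b$ be its exponent. Let $\gq_1,\dots,\gq_t$ be the corresponding primes, and let $R_p$ be the compositum of the $k_{[\gq_i]}$ over $k$. For $n>b$ we have
$$\Gal(R_pk_{p,n}/k)=A_p\times\Z/p^n.$$
The $i$th factor of $A_p$ is the inertia group of $\gq_i$, and the inertia group of $\gp$ lies in $\Z/p^n$. Let $F_{p,n}$ be the field fixed by the kernel of
$$\Psi:A_p\times\Z/p^n\longrightarrow\Z/p^n,\qquad((\alpha_i)_i,\gamma)\longmapsto\gamma+\sum_ip^{n-a_i}\alpha_i.$$

The extension $F_{p,n}/k$ is cyclic of degree $p^n$, and its subextension of degree $p^{n-b}$ is $k_{p,n-b}$. The map $\Psi$ is injective on every inertia group. Hence $R_pk_{p,n}/F_{p,n}$ is unramified, and restriction to $R_p$ identifies its Galois group with $A_p$.

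The fields of Theorem \ref{thmA} are the composita
$$F_n:=\prod_{p\in\Sigma}F_{p,n}$$
for large $n$. They are cyclic over $k$, and they are real if $k=\Q$.

\subsection{The $p$-class group in the $p$-direction}

\begin{propo}\label{key}
Let $L/k$ be an abelian extension of degree prime to $p$ in which $\gq_1,\dots,\gq_t$ are inert. Let $e\geq1$. For all large $n$,
$$\Cl_p(F_{p,n}L)\simeq A_p\times C_p,\quad\text{with}\quad C_p/p^e\simeq Y_p(L)/p^e.$$
\end{propo}

\begin{proof}
Set $M=F_{p,n}L$, and let $H$ be its $p$-Hilbert class field. We have
$$L_{n-b}\subset M\subset R_pL_n\subset H.$$
Set
$$\mathcal G=\Gal(H/L),\qquad X=\Gal(H/M),\qquad C_p=\Gal(H/R_pL_n).$$
Then $X\simeq\Cl_p(M)$ and $X/C_p=A_p$. The group $\mathcal G/X$ is cyclic of order $p^n$. A generator $\sigma$ acts on $X$, and we put $\omega=\omega_{n-b}$. We use the same notation for the action of $\Gal(L_n/L)$ on $\Cl_p(L_n)$.

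\smallskip

$\bullet$ \emph{The tame primes.} Choose a prime of $H$ above $\gq_i$. Let $\tau_i\in\mathcal G$ generate its inertia group, and let $\varphi_i\in\mathcal G$ be a Frobenius element. As $H/M$ is unramified, $\tau_i$ has order $p^{a_i}$. As $N\gq_i\equiv1\pmod{p^{a_i}}$, the elements $\tau_i$ and $\varphi_i$ commute. As $\gq_i$ is inert in $L_1\subset M$, the element $\varphi_i$ generates $\mathcal G/X$. We may therefore choose the generator $\tau_i$ so that
$$x_i:=\tau_i\varphi_i^{-p^{n-a_i}}\in X.$$

\smallskip

$\bullet$ \emph{Comparison with $L_n$.} We claim that
\begin{equation}\label{comparison}
C_p/\omega X\simeq\Cl_p(L_n)/\omega\Cl_p(L_n).
\end{equation}
Note that $\omega X$ is the commutator subgroup of $\Gal(H/L_{n-b})$, so it lies in $C_p$. Modulo $\omega X$, the element $\tau_i$ commutes with $X$ and with $\varphi_i$, hence it is central in $\mathcal G/\omega X$.

Let $N$ be the subgroup generated by $\omega X$ and the $\tau_i$. It is normal in $\mathcal G$. The group $N/\omega X$ has order at most $\#A_p$, and it maps onto $\Gal(R_pL_n/L_n)=A_p$. This map is thus an isomorphism. Consequently $C_p/\omega X\simeq\Gal(H^N/L_n)$.

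Let $H'/L_n$ be the unramified extension corresponding to the right-hand side of (\ref{comparison}). Since $L_n/L_{n-b}$ is cyclic, $H'$ is the largest unramified $p$-extension of $L_n$ that is abelian over $L_{n-b}$.

The extension $H/L_n$ is ramified only above the $\gq_i$. There is a single prime of $L$ above $\gq_i$, so $N$ contains all the corresponding inertia groups. As $N\supset\omega X$, we get $H^N\subset H'$. Conversely, $R_pH'$ is abelian over $M$, and it is unramified over $R_pL_n$, hence over $M$. So $H'\subset H$, and $H'$ is fixed by $\omega X$ and by the $\tau_i$. Thus $H'=H^N$, which proves (\ref{comparison}).

\smallskip

$\bullet$ \emph{The rank.} Set $\rho=t+d_pY_p(L)$. By (\ref{stable}) and (\ref{comparison}), the space $X/(p,\omega)X$ has dimension at most $\rho$ for large $n$. Now $\omega\equiv(\sigma-1)^{p^{n-b}}$ modulo $p$, and the spaces $(\sigma-1)^j(X/pX)$ decrease strictly until they vanish. Once $p^{n-b}>\rho$, it follows that $\omega$ kills $X/pX$. Hence $d_pX\leq\rho$, a bound independent of $n$.

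By (\ref{nilp}), for large $n$ we now have
$$\omega X\subset p^{e+b}X\subset p^eC_p\qquad\text{and}\qquad\omega\Cl_p(L_n)\subset p^e\Cl_p(L_n).$$
Together with (\ref{comparison}) and (\ref{stable}), this gives $C_p/p^e\simeq Y_p(L)/p^e$.

\smallskip

$\bullet$ \emph{The splitting.} Let $p^s$ be the index of the inertia group of $\gp$ in $\Gal(k_{p,\infty}/k)$, and take $n\geq s$. An inertia group above $\gp$ in $\mathcal G$ maps isomorphically onto the subgroup of index $p^s$ of $\mathcal G/X$. We can thus write $\varphi_i^{p^s}=y\iota$, with $y\in X$ and $\iota^{p^{n-s}}=1$. Taking for $\sigma$ the image of $\varphi_i$, we obtain
$$\varphi_i^{p^n}=(y\iota)^{p^{n-s}}=(\omega_n/\omega_s)\,y\in\gm^{n-s}X.$$
By (\ref{nilp}), this element lies in $p^{2b}X$ for large $n$. Since $\tau_i$ and $\varphi_i$ commute, it is the inverse of $p^{a_i}x_i$. So $p^{a_i}x_i=p^{2b}z_i$ for some $z_i\in X$, and
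$$x_i':=x_i-p^{2b-a_i}z_i$$
is killed by $p^{a_i}$. If $n\geq2b$, the elements $x_i'$, $x_i$ and $\tau_i$ have the same restriction to $R_p$, namely a generator of the $i$th factor of $A_p$. The $x_i'$ therefore define a section of $X\to A_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Replacing $m$ by a multiple, we may assume that every $p\in\Sigma$ divides $m$. Then $(ii)$ follows from $(iii)$.

Choose $a$ such that $p^aA_p=0$ for all $p$. Fix $\ell\in\Sigma$, and set
$$F'=\prod_{p\neq\ell}F_{p,n},\qquad R=\prod_{p\neq\ell}R_p.$$
Then $F_n=F_{\ell,n}F'$ and $F'\subset R\Omega_\ell$. The field $R$ does not depend on $n$, and it satisfies the hypotheses of Theorem \ref{finiteness}. Take $n>a$ so large that $L^{(\ell)}\subset F'$, and that every $\ell$-exceptional subfield of $R\Omega_\ell$ has degree at most $2^{n-a}$ over $k$.

Let $K/k$ be a subextension of the cyclic extension $F'/k$, with $K\not\subset L^{(\ell)}$. We check that $K$ is not $\ell$-exceptional.
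\begin{itemize}
\item[$-$] Suppose that the $p$-part of $[K:k]$ is at most $p^{n-a}$ for every $p$. Then $K\subset\Omega_\ell$, and we use the definition of $L^{(\ell)}$.
\item[$-$] Otherwise $[K:k]>2^{n-a}$, and we use the choice of $n$.
\end{itemize}

Thus $e_K\Cl_\ell(K)=0$, and $\gl$ does not split completely in $K/k$. The other primes ramified in $F_{\ell,n}/k$ are the tame primes attached to $A_\ell$. They are unramified in $F'/k$ and inert in each $k_{p,1}$, hence inert in $F'/k$. Lemma \ref{nakayama} gives $e_K\Cl_\ell(F_{\ell,n}K)=0$.

By (\ref{decomp}), it follows that
$$\Cl_\ell(F_n)\simeq\Cl_\ell(F_{\ell,n}L^{(\ell)}).$$
Proposition \ref{key} applies to the right-hand side. For all large $n$, it shows that $\Cl_\ell(F_n)\simeq A_\ell\times C_\ell$, with $C_\ell/m\simeq Y_\ell(L^{(\ell)})/m$.

As $\Sigma$ is finite, this holds for all $\ell\in\Sigma$ at once when $n$ is large. The fields $F_n$ have distinct degrees, so there are infinitely many of them. \qed

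\subsection{Proof of Corollaries \ref{coroB} and \ref{coroC}}

For Corollary \ref{coroB}$(i)$, take $k=\Q$ and $A=\prod_p(\Z/p)^{r_p-d_pY}$. For $(ii)$, take $k$ imaginary. The hypothesis allows us to write $B\simeq A\times Y/mY$, and we apply Theorem \ref{thmA} to $A$ and $m$.

For Corollary \ref{coroC}, let $F$ be given by Theorem \ref{thmA}. The group $C$ has at most $c$ generators, and every ideal class contains a prime. This proves $(i)$.

Let $G_p$ be the Galois group of the $p$-Hilbert class field tower of $F$, and let $N_p$ be the kernel of $G_p\to A_p$. The five-term exact sequence gives
$$d_p\bigl(N_p/N_p^p[N_p,G_p]\bigr)\leq d_pG_p-d_pA_p+\dim H^2(A_p,\Z/p)\leq c+d(d+1)/2.$$
So the group $\prod_pN_p/N_p^p[N_p,G_p]$ has at most that many generators. By Chebotarev's theorem, we may choose $S'$ so that these generators are the Frobenius elements of the primes of $S'$ in the finite group $\prod_pG_p/N_p^p[N_p,G_p]$. For each $p$, the Frobenius elements of $S'$ in $G_p$ then generate $N_p$ as a closed normal subgroup. This proves $(ii)$. \qed

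\section{Remarks}\label{remarks}

\subsection{On the module $Y$}

Suppose that $Y$ is finite. Taking $m=\#Y\prod_{p\in\Sigma}p$ in Theorem \ref{thmA} then gives $\Cl_\Sigma(F)\simeq A\times Y$. For $k=\Q$, the finiteness of $Y$ is Greenberg's conjecture for the real abelian fields $L^{(\ell)}$.

Sometimes $Y$ vanishes. Let $k=\Q$ and $\Sigma=\{2,p\}$, with $p\equiv\pm3\pmod8$ and $p\leq509$. Then $p$ is inert in $k_{2,\infty}$, and it divides the class number of no layer, by Horie \cite{Ho2}. The prime $2$ is inert in $k_{p,\infty}$, since $p$ is not a Wieferich prime, and the layers have odd class number, by Ichimura and Nakajima \cite{IN}. We may thus take $L^{(2)}=L^{(p)}=\Q$, and $Y=0$. Hence every group $(\Z/2)^i\times(\Z/p)^j$ is the $\{2,p\}$-part of the class group of infinitely many real cyclic fields.

Removing $C$ for every $\Sigma$ would produce, already for $A$ trivial, infinitely many number fields with class number prime to any given integer. As far as we know, this is an open problem.

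\subsection{On the primes outside $\Sigma$}

Let $k=\Q$. Let $\Omega$ be the compositum of all the $k_{p,\infty}$, and let $R$ be the compositum of all the $R_p$. Denote by $\mathcal P_s$ the set of primes $\ell\notin\Sigma$ such that $\ell^{2(p-1)}\not\equiv1\pmod{p^s}$ for every $p\in\Sigma$. Its density tends to $1$ with $s$.

Horie \cite{Ho1} proved that only finitely many $\ell\in\mathcal P_s$ divide the class number of a subfield of $R\Omega$. By Friedman's theorem, there are then only finitely many pairs $(\ell,K)$ with $\ell\in\mathcal P_s$, $K\subset R\Omega$ cyclic, and $e_K\Cl_\ell(K)\neq0$. For large $n$, those $K$ that lie in $F_n$ lie in $\Omega$. So the $\mathcal P_s$-part of $\Cl(F_n)$ is, for large $n$, a finite group that depends only on $\Sigma$ and $s$.

\subsection{On non-abelian groups}

The full analogue of Ozaki's theorem would prescribe arbitrary finite $p$-groups as $p$-Hilbert class field tower groups for all $p\in\Sigma$. His construction relies on Minkowski units, so its tame characters are characters of fields of large degree. To twist them as above, one would need Theorem \ref{finiteness} for extensions $R/k$ that are not abelian. Our proof rests on explicit units, and it does not cover that case.

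\end{document}
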